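# A short proof of the presentation theorem for rings with a non-trivial semidualizing module

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jorgensen, Leuschke and Sather-Wagstaff characterized, by means of Gorenstein presentations, the Cohen–Macaulay local rings with a dualizing module that have a semidualizing module that is neither free nor dualizing. We give a short proof of the full theorem from textbook facts about canonical modules and change of rings. It uses no derived categories, no G-dimension theory, and no earlier theorem on general semidualizing modules. It also shows that one of the five conditions in the theorem follows from the others.

## 1. Introduction

Local rings are commutative and noetherian. Modules are finitely generated, except in injective resolutions. We abbreviate Cohen–Macaulay to CM and maximal Cohen–Macaulay to MCM.

A module $C$ over a local ring $(R,\mathfrak m,k)$ is *semidualizing* if the homothety $R\to\operatorname{Hom}_R(C,C)$ is bijective and $\operatorname{Ext}^{>0}_R(C,C)=0$. It is *dualizing* if it also has finite injective dimension. Over a CM ring, a dualizing module is the same as a canonical module.

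Foxby [Fo], Reiten [Re] and Sharp [Sh] showed that a CM local ring has a dualizing module if and only if it is a quotient of a Gorenstein local ring. Jorgensen, Leuschke and Sather-Wagstaff extended this as follows.

**Theorem** ([JLS, Theorem 1.1]). *Let $R$ be a CM local ring with a dualizing module. Then $R$ has a semidualizing module that is neither free nor dualizing if and only if there are a Gorenstein local ring $Q$ and ideals $I,J\subset Q$ such that, with $A=Q/I$ and $B=Q/J$:*

1. *$R\cong Q/(I+J)$;*
2. *$A$ and $B$ are CM and not Gorenstein;*
3. *$\widehat{\operatorname{Tor}}{}^Q_i(A,B)=0=\widehat{\operatorname{Ext}}{}^i_Q(A,B)$ for all $i\in\mathbb Z$;*
4. *$\operatorname{Ext}^c_Q(A,B)$ is not cyclic for some $c$;*
5. *$\operatorname{Tor}^Q_i(A,B)=0$ for all $i\ge1$; in particular, $I\cap J=IJ$.*

The last clause of (5) holds because $\operatorname{Tor}_1^Q(A,B)\cong(I\cap J)/IJ$.

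### Previous work

For sufficiency, [JLS] shows that $R$ has finite G-dimension over $B$. The semidualizing module is then supplied by a theorem of Christensen [Ch, (6.1)] from the theory of semidualizing complexes.

For necessity, [JLS] constructs $Q$ in two ways and proves nine lemmas, eight of which are used for the Theorem. That argument also quotes [Ch, (2.12), (6.1)], a theorem of Gerko [Ge, (3.1)], the Foxby–Reiten theorem, the Auslander–Bridger formula, and an exact sequence of Avramov and Martsinkovsky [AM, (5.8)].

Amanzadeh and Dibaei [AD] extended necessity to chains of semidualizing modules, with a partial converse. Their induction takes [JLS] as its base case. I know of no other proof of the Theorem.

### What is new

The contribution is a shorter proof that quotes none of the results just listed.

* **Sufficiency has a different proof.** The two halves of (3) say that two maps of complexes are quasi-isomorphisms. From these we compute the self-extensions of $C=\omega/J\omega$ directly, where $\omega$ is the dualizing module of $A$. This direction needs neither (4) nor the CM property of $B$ or $R$.
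* **Necessity takes one lemma and three short steps.** One perfect pairing shows that $Q$ is Gorenstein and identifies the dualizing modules of $A$ and $B$. All the Tate modules are then read off one explicit complex. Its negative half is exact by a dimension shift from (5), and its middle term is exact by inspection.

The ring $Q$ is the one in [JLS]. Its description as a tensor product, the use of base change for (5), and the self-duality of a complete resolution of $A$ also appear there, in Lemmas 3.9–3.12 and 3.14. The mapping cone in Section 3 is the standard gluing construction; compare [Bu] and [HM]. Lemma 4.1 is known (see [Ge] for its main assertion), and we include an elementary proof.

## 2. Textbook tools

We set $\operatorname{Tor}_i=\operatorname{Ext}^i=0$ for $i<0$, and count the zero module as MCM. In 2.1 and 2.2, $S$ is a CM local ring with dualizing module $D$.

**2.1. Duality** [BH, 3.3.10]. If $M$ is MCM, then $\operatorname{Ext}_S^{>0}(M,D)=0$, the module $M^\dagger=\operatorname{Hom}_S(M,D)$ is MCM, and the natural map $M\to M^{\dagger\dagger}$ is bijective.

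Consequently, *if a complex of MCM modules is exact in every degree, then so is its $\dagger$-dual.* Indeed, the depth lemma [BH, 1.2.9], applied $\dim S$ times, shows that every module of cycles is MCM. So the complex is spliced from short exact sequences of MCM modules.

**2.2. Finite algebras** [BH, 3.3.7, 3.3.10]. Let $S\to S'$ be a finite local homomorphism with $S'$ CM, and put $g=\dim S-\dim S'$. Then $\operatorname{Ext}^i_S(S',D)$ is zero for $i\ne g$ and is a dualizing $S'$-module for $i=g$. Also, $S$ is Gorenstein if and only if $D\cong S$. Since $D$ is faithful, this holds if and only if $D$ is cyclic.

**2.3. Grade** [BH, 1.2.10]. For nonzero modules $M,N$ over a local ring, the least $i$ with $\operatorname{Ext}^i(M,N)\neq0$ depends only on $N$ and the support of $M$.

**2.4. Base change.** Let $S\to S'$ be a ring homomorphism and $M$ an $S$-module with $\operatorname{Tor}^S_{>0}(M,S')=0$. Tensoring a free resolution of $M$ with $S'$ gives a free resolution of $M\otimes_SS'$. Hence, for every $S'$-module $N$,

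$$\operatorname{Tor}^{S'}_i(M\otimes_SS',N)\cong\operatorname{Tor}^S_i(M,N),\qquad \operatorname{Ext}_{S'}^i(M\otimes_SS',N)\cong\operatorname{Ext}_S^i(M,N).$$

**2.5. Tate (co)homology** [AM]. Let $Q$ be a Gorenstein local ring and write $(-)^*=\operatorname{Hom}_Q(-,Q)$. Let $P$ be a free resolution of $M$. A *complete resolution* of $M$ is a complex $T$ of finite free modules with $T$ and $T^*$ exact, together with a chain map $T\to P$ that is bijective in all large degrees. The modules

$$\widehat{\operatorname{Tor}}{}^Q_i(M,N)=H_i(T\otimes_QN),\qquad \widehat{\operatorname{Ext}}{}_Q^i(M,N)=H_{-i}(\operatorname{Hom}_Q(T,N))$$

do not depend on the choices.

Finally, any $R$-module isomorphism $\operatorname{Hom}_R(C,C)\cong R$ forces the homothety to be bijective. Indeed, $\mathrm{id}_C\notin\mathfrak m\operatorname{Hom}_R(C,C)$ by Nakayama's lemma, so $\mathrm{id}_C$ is a basis.

## 3. Sufficiency

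**Proposition 3.1.** *Let $Q$ be a Gorenstein local ring with proper ideals $I,J$. Put $A=Q/I$, $B=Q/J$ and $R=Q/(I+J)$. Assume that $A$ is CM and that (3) and (5) hold. Put $g=\dim Q-\dim A$ and $\omega=\operatorname{Ext}^g_Q(A,Q)$. Then $C=\omega/J\omega$ is a semidualizing $R$-module, and:*

* (a) *$\operatorname{Ext}^g_Q(A,B)\cong C$, and $\operatorname{Ext}^i_Q(A,B)=0$ for $i\neq g$;*
* (b) *$C$ is cyclic if and only if $A$ is Gorenstein;*
* (c) *$C$ is dualizing if and only if $B$ is Gorenstein.*

*Proof.* Let $P$ be a free resolution of $A$ over $Q$. By 2.2, the only homology of $P^*$ is $\omega$, in degree $-g$. Let $F$ be a free resolution of $\omega$ over $Q$, shifted to start in degree $-g$. If $Z$ is the module of cycles in $P_g^*$, then the subcomplex
$$0\to P_0^*\to\dots\to P_{g-1}^*\to Z\to0$$
of $P^*$ resolves $\omega$. Lifting $\mathrm{id}_\omega$ therefore gives a quasi-isomorphism $\varphi\colon F\to P^*$.

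The cone $K$ of $\varphi$ is an exact complex of finite free modules, and so is $T=K^*$ by 2.1. The inclusion $P^*\subseteq K$ dualizes to a map $T\to P$ that is bijective in degrees $\ge g$. Thus $T$ is a complete resolution of $A$.

Condition (3) now says that $\operatorname{Hom}_Q(K,B)\cong T\otimes_QB$ and $K\otimes_QB\cong\operatorname{Hom}_Q(T,B)$ are exact. Up to a shift, these are the cones of
$$\operatorname{Hom}_Q(\varphi,B)\colon P\otimes_QB\to\operatorname{Hom}_Q(F,B),\qquad \varphi\otimes B\colon F\otimes_QB\to\operatorname{Hom}_Q(P,B).$$
So both maps are quasi-isomorphisms, and for all $i$ we have

$$\operatorname{Ext}^i_Q(\omega,B)\cong\operatorname{Tor}^Q_{g-i}(A,B),\tag{i}$$

$$\operatorname{Ext}^i_Q(A,B)\cong\operatorname{Tor}^Q_{g-i}(\omega,B).\tag{ii}$$

By (5) and (i), $\operatorname{Ext}^{<g}_Q(\omega,B)=0$. Since $\omega$ is a faithful $A$-module, 2.3 gives $\operatorname{Ext}^{<g}_Q(A,B)=0$. Now (ii) yields both (a) and $\operatorname{Tor}^Q_{>0}(\omega,B)=0$. Hence base change along $Q\to B$ applies to both $A$ and $\omega$:

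$$\operatorname{Ext}^i_B(R,B)\cong\operatorname{Ext}^i_Q(A,B),\qquad \operatorname{Ext}^i_B(C,B)\cong\operatorname{Ext}^i_Q(\omega,B).\tag{iii}$$

Let $E$ be an injective resolution of $B$ over itself. Then $\operatorname{Hom}_B(R,E)$ is a complex of injective $R$-modules. By (iii) and (a), its only cohomology is $C$, in degree $g$. Its exact initial part splits off, leaving an injective resolution of $C$ that starts in degree $g$. For every $R$-module $M$ we have $\operatorname{Hom}_R(M,\operatorname{Hom}_B(R,E))\cong\operatorname{Hom}_B(M,E)$, and so

$$\operatorname{Ext}^i_R(M,C)\cong\operatorname{Ext}^{i+g}_B(M,B).\tag{iv}$$

Taking $M=C$ and using (iii) and (i), we get
$$\operatorname{Ext}^i_R(C,C)\cong\operatorname{Ext}^{i+g}_Q(\omega,B)\cong\operatorname{Tor}^Q_{-i}(A,B).$$
This is $R$ for $i=0$ and zero for $i>0$. The isomorphisms are $Q$-linear, hence $R$-linear, so $C$ is semidualizing.

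The modules $C$ and $\omega$ have the same minimal number of generators, so (b) follows from 2.2. For (c), take $M=k$ in (iv), and recall that a module $N$ has finite injective dimension if and only if $\operatorname{Ext}^i(k,N)=0$ for $i\gg0$ [BH, 3.1.14]. ∎

Under conditions (1), (2), (3) and (5), the module $C$ is thus semidualizing and neither free nor dualizing. This proves sufficiency. Parts (a) and (b) also show that these four conditions imply (4).

## 4. Necessity

Let $R$ be a CM local ring with dualizing module $D$. Let $C$ be a semidualizing module, and put $C'=C^\dagger=\operatorname{Hom}_R(C,D)$.

**Lemma 4.1.** *The module $C$ is MCM, $\operatorname{Tor}^R_{>0}(C,C')=0$, and the evaluation map $C\otimes_RC'\to D$ is bijective.*

*Proof.* We show that $C$ is MCM by induction on $\dim R$, the case of dimension $0$ being trivial. Choose an $R$-regular element $x\in\mathfrak m$. It is $C$-regular, because $\operatorname{Ass}C=\operatorname{Ass}\operatorname{Hom}_R(C,C)=\operatorname{Ass}R$. By 2.4,
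$$\operatorname{Ext}^i_{R/xR}(C/xC,C/xC)\cong\operatorname{Ext}^i_R(C,C/xC).$$
The sequence $0\to C\xrightarrow{x}C\to C/xC\to0$ shows that this is $R/xR$ for $i=0$ and zero for $i>0$. So $C/xC$ is semidualizing over $R/xR$, and the induction hypothesis applies.

Let $\pi\colon L\to C$ be a free resolution. Since $C$ is semidualizing, the complex of MCM modules
$$0\to R\xrightarrow{1\mapsto\pi}\operatorname{Hom}_R(L_0,C)\to\operatorname{Hom}_R(L_1,C)\to\cdots$$
is exact. By 2.1, so is its $\dagger$-dual
$$\cdots\to L_1\otimes_RC'\to L_0\otimes_RC'\to D\to0.$$
The map onto $D$ is $y\otimes f\mapsto f(\pi(y))$. This proves the other two assertions. ∎

By 2.1, $C'$ is MCM and $C\cong C'^\dagger$. Since $C$ is faithful, so is $C'$.

Assume now that $C$ is neither free nor dualizing. Then *neither $C$ nor $C'$ is cyclic*: a faithful cyclic module is isomorphic to $R$, and $C'\cong R$ would give $C\cong D$.

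Let $A=R\oplus C$ and $B=R\oplus C'$ be the $R$-algebras in which $C$ and $C'$ are ideals of square zero. Identifying $C\otimes_RC'$ with $D$ by evaluation, put
$$Q=A\otimes_RB=R\oplus C\oplus C'\oplus D,\qquad I=C'Q=C'\oplus D,\qquad J=CQ=C\oplus D.$$
Then $Q/I=A$, $Q/J=B$ and $Q/(I+J)=R$, so **(1)** holds.

Each of $A$, $B$ and $Q$ is MCM as an $R$-module and has a nilpotent ideal with quotient $R$. So each is a CM local ring of dimension $\dim R$.

**Step 1: $Q$ is Gorenstein, and (2) holds.** Let $t\colon Q\to D$ be the projection. The $Q$-linear map
$$Q\to\operatorname{Hom}_R(Q,D),\qquad x\mapsto\bigl(y\mapsto t(xy)\bigr),$$
is the direct sum of the natural isomorphisms $R\to D^\dagger$, $C\to C'^\dagger$, $C'\to C^\dagger$ and $D\to R^\dagger$. So $Q$ is Gorenstein by 2.2.

This description also shows that $t(xI)=0$ if and only if $x\in I$. Since $I^2=0$, we get $(0:_QI)=I$. Likewise $(0:_QJ)=J$. By 2.2,
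$$I\cong\operatorname{Hom}_Q(A,Q)\ \text{ is dualizing for }A,\qquad J\cong\operatorname{Hom}_Q(B,Q)\ \text{ is dualizing for }B.$$
These modules have the non-cyclic quotients $I/D\cong C'$ and $J/D\cong C$, on which $Q$ acts through $R$. So neither $A$ nor $B$ is Gorenstein.

**Step 2: (5) holds.** Lemma 4.1 gives $\operatorname{Tor}^R_{>0}(A,B)=0$. Base change along $R\to B$ therefore gives
$$\operatorname{Tor}^B_i(Q,R)\cong\operatorname{Tor}^R_i(A,R)=0\qquad(i>0).$$
So base change along the inclusion $B\to Q$ applies to the $B$-module $R=B/C'$. We have $R\otimes_BQ=Q/I=A$, and the composite $B\to Q\to Q/J=B$ is the identity. Hence
$$\operatorname{Tor}^Q_i(A,B)\cong\operatorname{Tor}^B_i(R,B)=0\qquad(i>0).$$

**Step 3: (3) and (4) hold.** Let $F$ be a free resolution of $I$ over $Q$, and let $\varepsilon$ be the composite $F_0\to I\subset Q$. Consider
$$T\colon\quad\cdots\to F_1\to F_0\xrightarrow{\ \varepsilon\ }Q\xrightarrow{\ \varepsilon^*\ }F_0^*\to F_1^*\to\cdots,$$
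with $Q=Q^*$ in degree $0$. This is a complex because $I^2=0$, and visibly $T^*\cong T$. The half $T_{\ge0}$ is a free resolution of $A$, and $T_{\le0}$ is its dual. So for every $Q$-module $N$ and every $i>0$,
$$H_i(T\otimes_QN)=\operatorname{Tor}^Q_i(A,N),\qquad H_0(T\otimes_QN)=\frac{(0:_NI)}{IN},\qquad H_{-i}(T\otimes_QN)=\operatorname{Ext}^i_Q(A,N).$$

For $N=Q$ all three vanish, by Step 1 and 2.2. Thus $T$, with its projection onto $T_{\ge0}$, is a complete resolution of $A$.

For $N=B$ all three vanish as well:

* The first vanishes by Step 2.
* The second vanishes because $IB=C'$ and, as $C'$ is faithful over $R$, also $(0:_BI)=C'$.
* For the third, we have
$$\operatorname{Ext}^i_Q(A,B)\cong\operatorname{Ext}^{i+1}_Q(A,J)\cong\operatorname{Ext}^{i+1}_B(R,J)=0.$$
The first isomorphism comes from $0\to J\to Q\to B\to0$ and $\operatorname{Ext}^{>0}_Q(A,Q)=0$. The second is base change along $Q\to B$, which applies by Step 2 and because $J^2=0$. The last module is zero by 2.1, since $J$ is dualizing for $B$ and $R$ is an MCM $B$-module.

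So $T\otimes_QB$ is exact, and hence so is $\operatorname{Hom}_Q(T,B)\cong T^*\otimes_QB\cong T\otimes_QB$. This is (3).

Finally, $\operatorname{Hom}_Q(A,B)\cong(0:_BI)=C'$ is not cyclic, which is (4). The Theorem is proved. ∎

## 5. The refinements in [JLS]

Each direction is stated in a slightly sharper form in [JLS], and both forms follow from the proof above.

Theorem 3.1 of [JLS] is sufficiency without the assumption that $A$ is not Gorenstein. In that setting, (4) and Proposition 3.1(a) show that $C$ is not cyclic, and the rest is unchanged.

Theorem 3.2 of [JLS] lists further properties of the presentation in Section 4.

* *$\operatorname{Ext}^{>0}_Q(A,B)=0$.* This was shown in Step 3.
* *$R$ has finite G-dimension over $B$.* The complex $T\otimes_QB$ of free $B$-modules is exact and isomorphic to its $B$-dual. The cokernel of its differential into degree $0$ is $R$. By definition, $R$ has G-dimension $0$.
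* *All these conclusions hold with $A$ and $B$ interchanged.* The properties of $C$ and $C'$ used in the construction and in Steps 1–3 are symmetric.
* *The dualizing modules $I$ and $J$ satisfy $\operatorname{Tor}^Q_{>0}(I,J)=0$ and $I\otimes_QJ\cong D$.* For $i>0$ we have $\operatorname{Tor}^Q_i(I,J)\cong\operatorname{Tor}^Q_{i+2}(A,B)=0$. The surjection $I\otimes_QJ\to IJ=D$ has kernel $\operatorname{Tor}_1^Q(A,J)\cong\operatorname{Tor}^Q_2(A,B)=0$.

## References

[AD] E. Amanzadeh and M. T. Dibaei, *Presentations of rings with a chain of semidualizing modules*, Math. Scand. 121 (2017), 161–185; arXiv:1412.7465.

[AM] L. L. Avramov and A. Martsinkovsky, *Absolute, relative, and Tate cohomology of modules of finite Gorenstein dimension*, Proc. London Math. Soc. (3) 85 (2002), 393–440.

[BH] W. Bruns and J. Herzog, *Cohen–Macaulay Rings*, revised edition, Cambridge University Press, 1998.

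[Bu] R.-O. Buchweitz, *Maximal Cohen–Macaulay Modules and Tate Cohomology*, Math. Surveys Monogr. 262, American Mathematical Society, 2021.

[Ch] L. W. Christensen, *Semi-dualizing complexes and their Auslander categories*, Trans. Amer. Math. Soc. 353 (2001), 1839–1883.

[Fo] H.-B. Foxby, *Gorenstein modules and related modules*, Math. Scand. 31 (1972), 267–284.

[Ge] A. Gerko, *On the structure of the set of semidualizing complexes*, Illinois J. Math. 48 (2004), 965–976.

[HM] J. Herzog and A. Martsinkovsky, *Gluing Cohen–Macaulay modules with applications to quasihomogeneous complete intersections with isolated singularities*, Comment. Math. Helv. 68 (1993), 365–384.

[JLS] D. A. Jorgensen, G. J. Leuschke and S. Sather-Wagstaff, *Presentations of rings with non-trivial semidualizing modules*, Collect. Math. 63 (2012), 165–180; arXiv:0905.0685. Statement numbers refer to the arXiv version.

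[Re] I. Reiten, *The converse to a theorem of Sharp on Gorenstein modules*, Proc. Amer. Math. Soc. 32 (1972), 417–420.

[Sh] R. Y. Sharp, *On Gorenstein modules over a complete Cohen–Macaulay local ring*, Quart. J. Math. Oxford Ser. (2) 22 (1971), 425–434.
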